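\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}

\title{The One-Parameter Orbit Problem via Points of Small Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Baier et al.\ that the Orbit Problem is decidable for linear dynamical systems with one real parameter. Here a matrix $M$ and vectors $u,v$ have algebraic functions as entries, and one asks whether $M(s)^nu(s)=v(s)$ for some real $s$ and some positive integer $n$.

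The original proof rests on two theorems of Bombieri, Masser, and Zannier on unlikely intersections, and on a case analysis of the multiplicative relations among eigenvalues and targets. We replace both by a congruence modulo a single prime and the product formula. Baker's theorem is applied once, in the case of constant eigenvalues.
\end{abstract}

\section{Introduction}

Kannan and Lipton~\cite{KL} showed how to decide whether the orbit $u,Mu,M^2u,\ldots$ of a rational vector under a rational matrix contains a given vector $v$. When some of the data of the system are unknown, it is natural to treat them as parameters and to ask whether $v$ is reached for some choice of their values. This question was introduced by Baier et al.~\cite{Baier}. With one parameter it reads as follows.

\begin{problem}[One-Parameter Orbit Problem]\label{prob:main}
The input is a $d\times d$ matrix $M$ and two vectors $u,v$ of length $d$, all with real algebraic functions of one real variable $x$ as entries. Decide whether there are an integer $n\ge1$ and a real number $s$, at which all entries are defined, such that $M(s)^nu(s)=v(s)$.
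\end{problem}

Baier et al.\ show that with two parameters the problem is at least as hard as the Skolem Problem at order five. Their main theorem, of which we give a new proof, is the following.

\begin{theorem}[\cite{Baier}]\label{thm:main}
Problem~\ref{prob:main} is decidable.
\end{theorem}

After some linear algebra, the essential task is to decide systems
\[
\lambda_i(s)^n=\gamma_i(s)\qquad(i=1,\ldots,t),
\]
where the eigenvalues $\lambda_i$ and the targets $\gamma_i$ are algebraic functions. The hardest case is that of two multiplicatively independent eigenvalues $\lambda_1,\lambda_2$, not both constant. In~\cite{Baier} a solution is viewed as a point of the curve $(\lambda_1,\lambda_2,\gamma_1,\gamma_2)$ that satisfies two multiplicative relations. Such points are controlled by effective forms of two theorems of Bombieri, Masser, and Zannier~\cite{BMZ1,BMZ2}. Their hypotheses force a case distinction according to the relations that hold among the four functions, exactly or modulo constants.

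We work instead with the plane curve $(\lambda_1,\lambda_2)$. The targets serve only to show that, at a solution, $\lambda_1(s)$ and $\lambda_2(s)$ have Weil height $O(1/n)$. Let $F$ be an integer polynomial that vanishes on this curve, and let $p$ be a large prime. The congruence
\[
F(X^p,Y^p)\equiv F(X,Y)^p \pmod p
\]
shows that the algebraic number $F(\lambda_1(s)^p,\lambda_2(s)^p)$ is divisible by $p$. For large $n$ its height is too small for this, unless it is zero. So either $n$ is bounded or $s$ is a zero of one fixed algebraic function. Relations involving the targets play no part.

The other cases also become shorter. Constant eigenvalues are handled by one argument at one place of a number field, where~\cite{Baier} has four subcases. Multiplicatively dependent eigenvalues lead to a single equation, which is settled by the intermediate value theorem without any analysis at the endpoints of intervals. We need neither an algorithm for computing multiplicative relations~\cite{DJK} nor the quasi-equivalence of heights~\cite{Hab}, both of which are used in~\cite{Baier}.

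Apart from textbook facts on heights and semialgebraic functions, we cite two results: the Kannan--Lipton theorem, and Baker's theorem in its complex and $p$-adic forms. The original proof uses both as well. Baker's theorem seems hard to avoid. A constant $2\times2$ matrix with a target moving along a line already encodes the difficult instances of the Skolem Problem at order three, and the known algorithms for these depend on it~\cite{MST,Ver}.

\subsubsection*{Related work}

The closest work is~\cite{Baier}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know of. We assume none of its lemmas, but we keep several of its ideas. These are the reduction to finitely many values of $n$ or $s$, the use of heights for repeated eigenvalues, the elimination of $s$ when the eigenvalues are constant, and the monotonicity and winding arguments for a single equation. It is also observed there that $s$ has bounded height when $n$ is large. Our normal form comes from the polynomial congruence used by Kannan and Lipton~\cite{KL}.

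Zhang~\cite{Zha} proved that a curve in a multiplicative torus has only finitely many points of sufficiently small height, unless it is a torsion coset. Elementary proofs were given by Schmidt~\cite{Sch} and by Bombieri and Zannier~\cite{BZ}; see also~\cite[Chapter~4]{BG}. The congruence argument behind them goes back to Dobrowolski~\cite{Dob}. Lemma~\ref{lem:prime} below is the simplest instance of that argument and is not new. Our contribution is to show that it suffices for the Orbit Problem.

Passing from a pair of equations to a point of small height is a familiar step in arithmetic dynamics. It is used by Hsia and Tucker~\cite{HT}, who build on the treatment of the case $\gamma_1=\gamma_2=1$ by Ailon and Rudnick~\cite{AR}. Our argument for constant eigenvalues is a dominant-root argument in the style of~\cite{MST,Ver} and~\cite[Section~5.4]{BG}.

Ostafe and Shparlinski~\cite{OS} study zeros and common zeros of parametric recurrences, the latter by means of unlikely intersections. Karimov et al.~\cite{Kar} treat one-dimensional targets for a fixed matrix. Holden and Renner~\cite{HR} decide the Orbit Problem over fields of rational functions, where the equation must hold identically rather than at some parameter value.

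\section{Preliminaries}\label{sec:prelim}

We write $\N=\{0,1,2,\ldots\}$. For a polynomial $F$ with integer coefficients, $\|F\|$ is the sum of the absolute values of its coefficients and $\deg F$ is its total degree. The letters $C,C'$ denote positive constants that can be computed from the data and do not depend on $n$ or $s$.

\subsection{Algebraic numbers and heights}

We refer to~\cite[Chapter~1]{BG} for heights and to~\cite{Coh} for computation in number fields. For a place $w$ of a number field $K$, let $|\cdot|_w$ be the corresponding extension of the ordinary or of a $p$-adic absolute value on $\Q$. Give $w$ the weight $\nu_w=[K_w:\Q_w]/[K:\Q]$. The weights of the places above any one place of $\Q$ add up to $1$. The \emph{product formula} and the definition of the \emph{height} $h$ are
\[
\sum_w\nu_w\log|\alpha|_w=0\quad(\alpha\ne0),
\qquad
h(\alpha)=\sum_w\nu_w\log\max(1,|\alpha|_w).
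\]
The height does not depend on $K$ and can be computed to any precision. For non-zero $\alpha,\beta$ and $n\in\Z$ we have $h(\alpha\beta)\le h(\alpha)+h(\beta)$ and $h(\alpha^n)=|n|\,h(\alpha)$. Also $h(n)=\log n$ for integers $n\ge1$. By Kronecker's theorem, a non-zero $\alpha$ has $h(\alpha)>0$ unless it is a root of unity, which is a decidable property.

We use Baker's theorem in the following form. It is the case $\Lambda=\beta^n\xi^{-1}-1$ of~\cite[Proposition~3.10]{BEG}, which combines the estimates of Matveev~\cite{Mat} and Yu~\cite{Yu}.

\begin{theorem}\label{thm:baker}
Given non-zero elements $\beta,\xi$ of a number field and a place $w$ of that field, one can compute $C$ such that $|\beta^n-\xi|_w\ge n^{-C}$ for all $n\ge2$ with $\beta^n\ne\xi$.
\end{theorem}

\subsection{Algebraic functions of one variable}

A partial function from $\R$ to $\C=\R^2$ is \emph{semialgebraic} if its graph is defined by a first-order formula over $(\R,+,\cdot,<,0,1)$. We represent algebraic functions by such formulas. The proof works for arbitrary semialgebraic entries, so it also allows semialgebraic constraints on the parameter.

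Let $I$ be an open interval whose endpoints are algebraic or infinite. Write $\A(I)$ for the ring of analytic semialgebraic functions $I\to\C$. Its elements are algebraic over $\Q(x)$ and take algebraic values at algebraic points. The following facts are standard, and all are effective by Tarski's quantifier elimination~\cite{BPR,BCR}.

\begin{enumerate}
\item[(A1)] $\A(I)$ is an integral domain, closed under complex conjugation. A non-zero element has finitely many zeros, all algebraic. If $f\in\A(I)$ has no zeros, then $1/f$ and $|f|$ lie in $\A(I)$.
\item[(A2)] After finitely many algebraic points are deleted, the domain of a semialgebraic function is a finite union of open intervals on which the function is analytic. This applies in particular to the roots of a monic polynomial over $\A(I)$, which are semialgebraic when listed in lexicographic order.
\item[(A3)] Any $f,g\in\A(I)$ satisfy $F(f,g)=0$ for some non-zero $F\in\Z[X,Y]$, because $\Q(f,g)$ has transcendence degree at most one. Such an $F$ can be found by enumeration.
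\end{enumerate}

We call a function a \emph{root of unity} if it is constant and its value is a root of unity. We need one estimate for heights of values of functions.

\begin{lemma}\label{lem:height}
Given $f,g\in\A(I)$ with $g$ non-constant, one can compute $C$ such that $h(f(s))\le C\,(1+h(g(s)))$ for all algebraic $s\in I$.
\end{lemma}

\begin{proof}
Take a non-zero $F=\sum_j a_j(X)Y^j\in\Z[X,Y]$ with $F(g,f)=0$. As $g$ is non-constant, we may cancel the greatest common divisor of the $a_j$, so that they have no common root. Then $f(s)$ is a root of the non-zero polynomial $F(g(s),Y)$. Let $b$ be the leading coefficient of this polynomial. Cauchy's bound on roots gives, at every place $w$,
\[
|b|_w\max(1,|f(s)|_w)\le 2\max_j|a_j(g(s))|_w\le 2\|F\|\max(1,|g(s)|_w)^{\deg F},
\]
where the factors $2$ and $\|F\|$ can be omitted if $w$ is non-archimedean. Take logarithms and sum with weights $\nu_w$. The product formula removes $b$ and leaves $h(f(s))\le\log(2\|F\|)+\deg F\cdot h(g(s))$.
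\end{proof}

\section{Single Parameter Reachability: Reduction to two lemmas}\label{sec:overview}

In this section we deduce Theorem~\ref{thm:main} from two lemmas, which are proved in Sections~\ref{sec:two} and~\ref{sec:one}. From now on $M,u,v$ may have complex semialgebraic entries, and a \emph{solution} is a pair $(n,s)$ with $n\in\N$ and $M(s)^nu(s)=v(s)$. Systems $\lambda_i(s)^n=\gamma_i(s)$ are the instances with diagonal $M$ and $u=(1,\ldots,1)$.

\begin{proposition}\label{prop:fixed}
For a given $n$, one can decide whether there is a solution $(n,s)$, and if there is one then there is one with $s$ algebraic. For a given algebraic $s$, one can also decide whether there is a solution $(n,s)$.
\end{proposition}

\begin{proof}
For fixed $n$ the admissible $s$ form a computable finite union of points and intervals with algebraic or infinite endpoints. For fixed algebraic $s$ all entries lie in a number field $K$. Viewing $K^d$ as a vector space over $\Q$ gives an instance of the rational Orbit Problem, which is decidable~\cite{KL}.
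\end{proof}

A \emph{search bound} for a system consists of an integer $N$ and a finite set $S$ of algebraic parameter values, such that every solution with $s$ algebraic has $n\le N$ or $s\in S$. By Proposition~\ref{prop:fixed}, an instance is decided as soon as we have a search bound for it, or for some of its equations. For example, if all solutions satisfy $f(s)=0$ for a non-zero $f\in\A(I)$, then the zeros of $f$ give a search bound.

We may also \emph{discard} finitely many algebraic parameter values. This means that we test them, answer \textsc{yes} if one gives a solution, and otherwise continue separately on each remaining open interval, which we again call $I$.

The first lemma contains the main arithmetic argument.

\begin{lemma}\label{lem:two}
Let $\lambda_1,\lambda_2,\gamma_1,\gamma_2\in\A(I)$ have no zeros. One can compute either a search bound for the system
\begin{equation}\label{eq:two}
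\lambda_1(s)^n=\gamma_1(s),\qquad \lambda_2(s)^n=\gamma_2(s),
\end{equation}
or integers $a,b$, not both zero, such that $\lambda_1^a\lambda_2^b=1$ identically.
\end{lemma}

The second deals with what remains when only relations are found.

\begin{lemma}\label{lem:one}
Let $\mu,\eta\in\A(I)$ have no zeros. Suppose that $\mu$ is not a root of unity, and that either $\mu>0$ on $I$ or $|\mu|=1$ on $I$. Then it is decidable whether $\mu(s)^n=\eta(s)$ has a solution.
\end{lemma}

\subsection{A normal form}

Given an instance of Problem~\ref{prob:main}, test the exponents $1\le n<d$ and then replace $u$ by $M^du$. The exponent now ranges over all of $\N$. By (A2), after discarding finitely many points all entries lie in $\A(I)$.

Over the fraction field of $\A(I)$, let $P$ be the monic polynomial of least degree with $P(M)u=0$, and put $\ell=\deg P$. Then $P(0)\neq0$. Indeed, write the characteristic polynomial of $M$ as $X^a\chi$ with $\chi(0)\ne0$. Since $\chi(M)M^d=0$, the polynomial $P$ divides $\chi$.

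The vectors $u,Mu,\ldots,M^{\ell-1}u$ are linearly independent, and their span contains every $M^nu$. If it does not contain $v$, then some maximal minor of $(u,\ldots,M^{\ell-1}u,v)$ is a non-zero function. This minor vanishes at every solution, so we have a search bound. We may therefore assume that $v=Q(M)u$ for a polynomial $Q$.

Discarding finitely many points, we arrange that $P$ and $Q$ have coefficients in $\A(I)$, that the $\ell$ vectors above are independent at every $s\in I$, and that
\[
P=\prod_{i=1}^t(X-\lambda_i)^{d_i},
\]
where the $\lambda_i\in\A(I)$ take distinct non-zero values at every $s\in I$. Then $(n,s)$ is a solution if and only if $P$ divides $X^n-Q$ after evaluating the coefficients at $s$. Comparing derivatives at the roots of $P$, we see that the instance is equivalent to
\begin{equation}\label{eq:normal}
\binom nj\lambda_i(s)^n=\gamma_{i,j}(s)\qquad(1\le i\le t,\ 0\le j<d_i),
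\end{equation}
where $\gamma_{i,j}=\lambda_i^{\,j}Q^{(j)}(\lambda_i)/j!$. Write $\gamma_i=\gamma_{i,0}$. If some $\gamma_i$ is identically zero, there is no solution. Otherwise we discard the zeros of the $\gamma_i$.

\subsection{Roots of unity and repeated eigenvalues}

Suppose that every $\lambda_i$ is a root of unity, say $\lambda_i^L=1$ for all $i$. For $0\le r<L$, consider the set of real $y$ for which some $s\in I$ satisfies $\binom yj\lambda_i^r=\gamma_{i,j}(s)$ for all $i,j$. This set is first-order definable, so it is a computable finite union of points and intervals. We check whether it contains a natural number congruent to $r$ modulo $L$, and this decides~\eqref{eq:normal}. From now on we assume that $\lambda_1$ is not a root of unity.

Suppose next that some $d_i\ge2$. Dividing the equation for $j=1$ by that for $j=0$ gives $n=\theta(s)$, where $\theta=\gamma_{i,1}/\gamma_i$. If $\theta$ is constant, this determines $n$. Otherwise, for a solution with $n\ge1$ and $s$ algebraic, Lemma~\ref{lem:height} with $g=\theta$ gives
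\[
n\,h(\lambda_1(s))=h(\gamma_1(s))\le C(1+\log n).
\]
If $\lambda_1$ is constant, its height is positive and this bounds $n$. If not, we use $1+\log n\le n$ to get $h(\lambda_1(s))\le C$. Lemma~\ref{lem:height} with $g=\lambda_1$ then gives $\log n=h(\theta(s))\le C'(1+C)$. In each case we have a search bound.

\subsection{Multiplicative dependencies}

We are left with a system
\begin{equation}\label{eq:diag}
\lambda_i(s)^n=\gamma_i(s)\qquad(1\le i\le t)
\end{equation}
in which no function has a zero and $\lambda_1$ is not a root of unity. Replace the first equation by the equivalent pair
\[
|\lambda_1(s)|^n=|\gamma_1(s)|,\qquad
\left(\frac{\lambda_1(s)}{|\lambda_1(s)|}\right)^{n}=\frac{\gamma_1(s)}{|\gamma_1(s)|}.
\]
At least one of the two new bases is not a root of unity. After renumbering, we may thus assume in addition that $\lambda_1>0$ or $|\lambda_1|=1$ on $I$.

For each $i\ge2$, apply Lemma~\ref{lem:two} to equations $1$ and $i$. If it ever returns a search bound, we are done. Otherwise each $i$ yields a relation $\lambda_1^a\lambda_i^b=1$, and $b\ne0$ because $\lambda_1$ is not a root of unity. Hence we find $L\ge1$ such that every $\lambda_i^L$ is an integer power of $\lambda_1$. Taking out the greatest common divisor of the exponents, we obtain a positive power $\mu$ of $\lambda_1$ and integers $a_i,b_i$ with
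\[
\lambda_i^L=\mu^{a_i}\quad(1\le i\le t),\qquad \sum_i a_ib_i=1.
\]
Treat each residue class $n=Lk+r$, $0\le r<L$, separately. Put $\delta_i=\gamma_i\lambda_i^{-r}$ and $\eta=\prod_i\delta_i^{b_i}$. System~\eqref{eq:diag} says that $\mu(s)^{ka_i}=\delta_i(s)$ for all $i$. Since $\sum a_ib_i=1$, this is equivalent to
\[
\mu(s)^k=\eta(s)\qquad\text{and}\qquad \eta(s)^{a_i}=\delta_i(s)\quad(1\le i\le t).
\]
The last $t$ equations do not involve $k$. If one of them is not an identity, it gives a search bound. Otherwise only $\mu(s)^k=\eta(s)$ remains, and Lemma~\ref{lem:one} decides it. This proves Theorem~\ref{thm:main}, given the two lemmas.

\section{The case of two equations}\label{sec:two}

In this section we prove Lemma~\ref{lem:two}. For $m=(m_1,m_2)\in\Z^2$ write $\lambda^m=\lambda_1^{m_1}\lambda_2^{m_2}$. Using (A3), find a non-zero polynomial
\[
F=\sum_{m\in E}c_mX^{m_1}Y^{m_2},\qquad c_m\in\Z\setminus\{0\},
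\]
such that $F(\gamma_1,\gamma_2)=0$ if $\lambda_1$ and $\lambda_2$ are both constant, and $F(\lambda_1,\lambda_2)=0$ otherwise. The four functions have no zeros, so $E$ has at least two elements.

Call the functions $\lambda^{m-m'}$, for distinct $m,m'\in E$, the \emph{ratios}. If some ratio is a root of unity, then a power of it gives a relation $\lambda_1^a\lambda_2^b=1$ with $(a,b)\neq(0,0)$, and we are done. We assume that no ratio is a root of unity, and compute a search bound.

\subsection{Both $\lambda_i$ constant}

Every solution of~\eqref{eq:two} satisfies
\begin{equation}\label{eq:lrs}
F(\lambda_1^n,\lambda_2^n)=\sum_{m\in E}c_m(\lambda^m)^n=0 .
\end{equation}
The ratios have positive height, so we can find a place $w$ of $\Q(\lambda_1,\lambda_2)$ at which some ratio has absolute value different from $1$. The linear form $m\mapsto\log|\lambda^m|_w$ is then non-constant on $E$. Hence the set $E_0\subsetneq E$ on which it is largest lies on a line.

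We can therefore write $E_0\subseteq m_0+\N e$, where $m_0\in E_0$, $e\in\Z^2$, and some ratio is a power of $\beta=\lambda^e$. (If $E_0=\{m_0\}$, take $e=m-m_0$ for any other $m\in E$.) In particular $\beta$ is not a root of unity. Divide~\eqref{eq:lrs} by $(\lambda^{m_0})^n$. The terms indexed by $E_0$ add up to $G(\beta^n)$, where $G\in\Z[X]$ and $G(0)=c_{m_0}\ne0$. Estimating the other terms, we get
\[
|G(\beta^n)|_w\le\|F\|\,\rho^n,\qquad\text{where }\rho=\max_{m\in E\setminus E_0}|\lambda^{m-m_0}|_w<1 .
\]
Extend $w$ to a number field over which $G$ splits. Each root $\xi$ of $G$ is non-zero, and $\beta^n\ne\xi$ once $n>h(\xi)/h(\beta)$. Applying Theorem~\ref{thm:baker} to each linear factor of $G$, we obtain $|G(\beta^n)|_w\ge n^{-C}$ for all $n$ beyond a computable threshold. The inequality $n^{-C}\le\|F\|\rho^n$ now bounds $n$.

\subsection{At least one $\lambda_i$ non-constant}

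The following lower bound takes the place of the theorems of Bombieri, Masser, and Zannier.

\begin{lemma}\label{lem:prime}
Let $F\in\Z[X,Y]$ and let $p$ be a prime. If $\alpha,\beta$ are algebraic numbers with $F(\alpha,\beta)=0$ and $F(\alpha^p,\beta^p)\ne0$, then
\[
h(\alpha)+h(\beta)\ge\frac{\log(p/\|F\|)}{p\deg F}.
\]
\end{lemma}

\begin{proof}
Let $D=\deg F$. We have $F(X^p,Y^p)=F(X,Y)^p+p\,G(X,Y)$ for some $G\in\Z[X,Y]$ of degree at most $pD$. Hence
\[
z=F(\alpha^p,\beta^p)=p\,G(\alpha,\beta)\neq0 .
\]
Put $H_w=\max(1,|\alpha|_w)\max(1,|\beta|_w)$. At archimedean places, the first expression for $z$ gives $|z|_w\le\|F\|\,H_w^{pD}$. At all other places, the second gives $|z|_w\le|p|_w\,H_w^{pD}$. By the product formula,
\[
0=\sum_w\nu_w\log|z|_w\le\log\|F\|-\log p+pD\,\bigl(h(\alpha)+h(\beta)\bigr).\qedhere
\]
\end{proof}

By symmetry, assume that $\lambda_1$ is non-constant. Let $(n,s)$ be a solution of~\eqref{eq:two} with $s$ algebraic. By Lemma~\ref{lem:height},
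\[
n\,h(\lambda_1(s))=h(\gamma_1(s))\le C\,(1+h(\lambda_1(s))).
\]
We may assume that $n\ge2C$, and then $h(\lambda_1(s))\le1$. Lemma~\ref{lem:height} now gives $h(\gamma_1(s))+h(\gamma_2(s))\le C'$, that is,
\begin{equation}\label{eq:small}
h(\lambda_1(s))+h(\lambda_2(s))\le C'/n .
\end{equation}
If some ratio $\lambda_1^a\lambda_2^b$ is a constant $c$, then $0<h(c)\le\max(|a|,|b|)\,C'/n$, which bounds $n$. So suppose that no ratio is constant.

We claim that the function
\[
\Phi_p=F(\lambda_1^p,\lambda_2^p)=\sum_{m\in E}c_m(\lambda^m)^p\in\A(I)
\]
is non-zero for every large prime $p$. To see this, extend $\lambda_1,\lambda_2$ to holomorphic functions without zeros on a small disc centred at a point of $I$. By the open mapping theorem, each ratio has modulus $1$ only on a nowhere dense subset of the disc. So at some point $z$ of the disc the numbers $|\lambda^m(z)|$, $m\in E$, are pairwise distinct. For large $p$ one term of $\Phi_p(z)$ dominates, and thus $\Phi_p(z)\ne0$. The claim follows by the identity theorem.

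By trying primes in turn, we find $p>\|F\|$ with $\Phi_p\ne0$. Either $s$ is one of the finitely many zeros of $\Phi_p$, or Lemma~\ref{lem:prime} applies to $(\lambda_1(s),\lambda_2(s))$. In the latter case~\eqref{eq:small} gives
\[
n\le\frac{C'\,p\deg F}{\log(p/\|F\|)} .
\]
This is a search bound, and the proof of Lemma~\ref{lem:two} is complete.\qed

\begin{example}
Let $\lambda_1=x$ and $\lambda_2=1-x$ on $I=(0,1)$. We can take $F=X+Y-1$ and $p=5$. The function $\Phi_5=5x(x-1)(x^2-x+1)$ has no zero in $I$, so $h(s)+h(1-s)\ge\frac15\log\frac53$ for all algebraic $s\in I$. Whatever the targets are, every solution has $n\le\max(2C,10C')$.
\end{example}

\section{The case of one equation}\label{sec:one}

It remains to prove Lemma~\ref{lem:one}, which concerns the equation $\mu(s)^n=\eta(s)$.

Suppose first that $\mu>0$. If $\eta$ is not real-valued, the zeros of its imaginary part give a search bound, so assume that it is. Discard the zeros of $\mu-1$. Inverting both sides of the equation if necessary, we have $\mu>1$ on $I$. Choose a rational $s_0\in I$ and an $N\in\N$ with $\mu(s_0)^N>\eta(s_0)$. If there is no solution with $n=N$, then $\mu^N>\eta$ on all of $I$ by the intermediate value theorem, and hence $\mu^n>\eta$ on $I$ for all $n\ge N$. It therefore suffices to test the exponents $n\le N$.

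Suppose now that $|\mu|=1$. If $|\eta|-1$ is not identically zero, its zeros give a search bound, so assume that $|\eta|=1$. If $\mu$ and $\eta$ are both constant, it suffices to test one value of $s$. In the two remaining cases the answer is \textsc{yes}:
\begin{itemize}
\item If $\mu$ is constant and $\eta$ is not, then $\eta(I)$ contains an arc of the unit circle. The powers of $\mu$ are dense in the circle, so one of them lies in this arc.
\item If $\mu$ is non-constant, write $\mu=\exp(\mathrm{i}\varphi)$ and $\eta=\exp(\mathrm{i}\psi)$ with $\varphi,\psi\colon I\to\R$ continuous. Choose $s_0,s_1\in I$ with $\varphi(s_0)\ne\varphi(s_1)$. For large $n$, the values of $n\varphi-\psi$ at $s_0$ and $s_1$ differ by more than $2\pi$. So $n\varphi(s)-\psi(s)\in2\pi\Z$ for some $s$ between them, and $(n,s)$ is a solution.
\end{itemize}
This proves Lemma~\ref{lem:one}, and with it Theorem~\ref{thm:main}.\qed

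\begin{thebibliography}{99}

\bibitem{AR} N. Ailon and Z. Rudnick. Torsion points on curves and common divisors of $a^k-1$ and $b^k-1$. \emph{Acta Arith.} 113:31--38, 2004.

\bibitem{Baier} C. Baier, F. Funke, S. Jantsch, T. Karimov, E. Lefaucheux, F. Luca, J. Ouaknine, D. Purser, M.\,A. Whiteland, and J. Worrell. The Orbit Problem for parametric linear dynamical systems. In \emph{CONCUR 2021}, LIPIcs 203, pages 28:1--28:17, 2021. Full version: arXiv:2104.10634.

\bibitem{BPR} S. Basu, R. Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Second edition, Springer, 2006.

\bibitem{BEG} A. B\'erczes, J.-H. Evertse, and K. Gy\H{o}ry. Effective results for hyper- and superelliptic equations over number fields. \emph{Publ. Math. Debrecen} 82:727--756, 2013. arXiv:1301.7168.

\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

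\bibitem{BG} E. Bombieri and W. Gubler. \emph{Heights in Diophantine Geometry}. Cambridge University Press, 2006.

\bibitem{BMZ1} E. Bombieri, D. Masser, and U. Zannier. Intersecting a curve with algebraic subgroups of multiplicative groups. \emph{Int. Math. Res. Not.} 1999(20):1119--1140.

\bibitem{BMZ2} E. Bombieri, D. Masser, and U. Zannier. Intersecting curves and algebraic subgroups: conjectures and more results. \emph{Trans. Amer. Math. Soc.} 358:2247--2257, 2006.

\bibitem{BZ} E. Bombieri and U. Zannier. Algebraic points on subvarieties of $\mathbb{G}_m^n$. \emph{Int. Math. Res. Not.} 1995(7):333--347.

\bibitem{Coh} H. Cohen. \emph{A Course in Computational Algebraic Number Theory}. Springer, 1993.

\bibitem{DJK} H. Derksen, E. Jeandel, and P. Koiran. Quantum automata and algebraic groups. \emph{J. Symbolic Comput.} 39:357--371, 2005.

\bibitem{Dob} E. Dobrowolski. On a question of Lehmer and the number of irreducible factors of a polynomial. \emph{Acta Arith.} 34:391--401, 1979.

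\bibitem{Hab} P. Habegger. Quasi-equivalence of heights and Runge's theorem. In \emph{Number Theory: Diophantine Problems, Uniform Distribution and Applications}. Springer, 2017.

\bibitem{HR} J. Holden and A. Renner. Decidability of the Orbit Problem over $\Q(X)$. arXiv:2608.29440, 2026.

\bibitem{HT} L.-C. Hsia and T.\,J. Tucker. Greatest common divisors of iterates of polynomials. \emph{Algebra Number Theory} 11:1437--1459, 2017.

\bibitem{KL} R. Kannan and R.\,J. Lipton. Polynomial-time algorithm for the Orbit Problem. \emph{J. ACM} 33:808--821, 1986.

\bibitem{Kar} T. Karimov, E. Lefaucheux, J. Ouaknine, D. Purser, A. Varonka, M.\,A. Whiteland, and J. Worrell. What's decidable about linear loops? \emph{Proc. ACM Program. Lang.} 6(POPL), 2022.

\bibitem{Mat} E.\,M. Matveev. An explicit lower bound for a homogeneous rational linear form in the logarithms of algebraic numbers II. \emph{Izv. Math.} 64:1217--1269, 2000.

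\bibitem{MST} M. Mignotte, T.\,N. Shorey, and R. Tijdeman. The distance between terms of an algebraic recurrence sequence. \emph{J. Reine Angew. Math.} 349:63--76, 1984.

\bibitem{OS} A. Ostafe and I.\,E. Shparlinski. On the Skolem problem and some related questions for parametric families of linear recurrence sequences. \emph{Canad. J. Math.} 74, 2022. arXiv:2005.06713.

\bibitem{Sch} W.\,M. Schmidt. Heights of points on subvarieties of $\mathbb{G}_m^n$. In \emph{Number Theory (Paris, 1993--1994)}, London Math. Soc. Lecture Note Ser. 235, pages 157--187, 1996.

\bibitem{Ver} N.\,K. Vereshchagin. Occurrence of zero in a linear recursive sequence. \emph{Math. Notes} 38:609--615, 1985.

\bibitem{Yu} K. Yu. $p$-adic logarithmic forms and group varieties III. \emph{Forum Math.} 19:187--280, 2007.

\bibitem{Zha} S. Zhang. Positive line bundles on arithmetic surfaces. \emph{Ann. of Math.} 136:569--587, 1992.

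\end{thebibliography}

\end{document}
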